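\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\title{The total coloring of planar graphs\\ with maximum degree eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total chromatic number $\chi''(G)$ is the least number of colors needed for the vertices and edges of $G$ when adjacent or incident elements must be colored differently. We prove that $\chi''(G)\le 9$ for every planar graph $G$ with $\Delta(G)\le 8$. Consequently, $\chi''(G)=\Delta(G)+1$ for every planar graph with $\Delta(G)\ge 8$. This was known for $\Delta(G)\ge 9$, and for $\Delta(G)=8$ only when certain subgraphs are forbidden.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and undefined terms are as in \cite{D}. We write $d(v)$ for the degree of a vertex $v$, and $\Delta=\Delta(G)$ for the maximum degree of $G$. Vertices of degree exactly, at least and at most $k$ are called $k$-, $k^+$- and $k^-$-vertices. The same prefixes are used for neighbors and faces.

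In a \emph{total coloring} the vertices and edges are colored so that any two adjacent or incident elements differ. The least possible number of colors, $\chi''(G)$, is at least $\Delta+1$. The central problem of the subject is due to Behzad \cite{Be} and Vizing \cite{V}.

\medskip\noindent\textbf{Conjecture A.} Every graph satisfies $\chi''(G)\le\Delta+2$.

\medskip\noindent For planar graphs, the theorem of Sanders and Zhao \cite{SZ} for $\Delta=7$ left only the case $\Delta=6$, for which Wu and Peng have announced a proof (see \cite{We}). Shen and Wang \cite{SW} conjectured that planar graphs need one color fewer.

\medskip\noindent\textbf{Conjecture B.} Every planar graph with $\Delta\ge4$ satisfies $\chi''(G)=\Delta+1$.

\medskip\noindent Borodin \cite{Bo} proved this equality for $\Delta\ge14$. The bound was lowered to $12$ and $11$ by Borodin, Kostochka and Woodall \cite{BKW1,BKW2}, to $10$ by Wang \cite{W}, and in 2008 to $9$ by Kowalik, Sereni and \v{S}krekovski \cite{KSS}. Yang and Wu \cite{YW} proved the equality for $K_5$-minor-free graphs with $\Delta\ge10$, and extended Conjecture B to that class. The planar case $\Delta=8$ has been obtained only under additional hypotheses, such as the absence of adjacent triangles \cite{DSW} or of fans \cite{CWWG}; see also \cite{DG,RZ,SW}. We settle this case.

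\begin{theorem}\label{main}
Every planar graph $G$ with $\Delta(G)\le8$ satisfies $\chi''(G)\le9$.
\end{theorem}

Together with \cite{KSS}, this gives the following.

\begin{corollary}
Every planar graph $G$ with $\Delta(G)\ge8$ satisfies $\chi''(G)=\Delta(G)+1$.
\end{corollary}

Theorem \ref{main} contains the theorem of \cite{SZ}. Its proof is self-contained and uses no computer. In Section \ref{sec2} we study a minimal counterexample with two main tools. The first, a \emph{probe}, counts the colors that can be freed at a vertex. The second, a \emph{valve}, lets certain $8$-vertices act as if they had a spare color. This controls the $5$-vertices surrounded by triangles. In Section \ref{sec3} we finish the proof by discharging.

Several ingredients come from earlier work. Leaving vertices of small degree uncolored is standard. Lemma \ref{basic} and special cases of Lemmas \ref{two} and \ref{eight} are known for other values of $\Delta$ (see \cite{Bo,KSS,YW}). Lemma \ref{exch} is a variant of Vizing's fan argument. Recoloring around a $5$-vertex was used in \cite{SZ}, where every vertex has a spare color. Our rules R1 and R2 are adapted from \cite{YW}.

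\section{Structural properties of a minimal counterexample}\label{sec2}

Let $G$ be a counterexample to Theorem \ref{main} with $|V(G)|+|E(G)|$ minimum. Then $G$ is connected. A vertex is \emph{small} if its degree is at most $4$, and \emph{big} otherwise. It is \emph{low} if its degree is $5$ or $6$. Degrees refer to $G$ unless a subscript says otherwise.

A small vertex conflicts with at most eight elements, so it can always be colored last. By a \emph{coloring} of a subgraph we therefore mean a proper assignment of colors from $\{1,\dots,9\}$ to its edges and its big vertices. Every proper subgraph of $G$ has a coloring, and $G$ has none.

The current color of an element $e$ is denoted by $[e]$. The set of colors \emph{present} at $v$, on $v$ or on an incident edge, is $C(v)$. The other colors are \emph{missing} at $v$ and form $M(v)$. We write $X+a$ for $X\cup\{a\}$ and $X-a$ for $X\setminus\{a\}$. If $y$ is a small neighbor of $x$, then
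\begin{equation}\label{eq1}
M(x)\subseteq C(y)\quad\text{in every coloring of }G-xy.
\end{equation}

\begin{lemma}\label{basic}
{\rm(a)} If $y$ is small and $xy\in E(G)$, then $d(x)+d(y)\ge10$.

{\rm(b)} No vertex has two $2$-neighbors.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq1}. For (b), let $x$ have $2$-neighbors $u,v$ whose other neighbors are $a,b$. If $a=b$, color $G-u-v$. The remaining edges form a $4$-cycle with two available colors on each edge, so they can be colored. Let $a\ne b$. If $xa,xb\notin E(G)$, color the smaller planar graph $G-u-v+xa+xb$. Then put $[xa]$ on $ua,xv$ and $[xb]$ on $vb,xu$. If, say, $xa\in E(G)$, color $G-xv$, so that $x$ misses $\alpha=[vb]$. Recolor $xu$ with $\alpha$ if $[ua]\neq\alpha$, and interchange $[xa]$ and $[ua]$ otherwise. This contradicts \eqref{eq1}.
\end{proof}

Fix an embedding of $G$, and form a plane graph $H$ as follows. Let $u$ be a $2$-vertex. Its neighbors $a,b$ are $8$-vertices. If $ab\in E(G)$, delete $u$ and call $a$ and $b$ \emph{doubled}. Otherwise replace the path $aub$ by a \emph{virtual} edge $ab$. Then $H$ is simple and connected, with minimum degree at least $3$. Doubled vertices have degree $7$ in $H$, and the other degrees are unchanged. Faces and cyclic orders always refer to $H$.

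Let $xz\in E(H)$ with $d(z)\le6$. A \emph{flank} of $xz$ is a vertex $w$ such that $xzw$ is a $3$-face. We call $xw$ a \emph{flank edge} of $xz$, and call the flank \emph{true} if $xw$ is not virtual. A vertex is a flank of at most two edges at $x$. If $d_H(x)\ge5$, then two edges at $x$ have at most one common flank. We use the following terms.
\begin{itemize}
\item A neighbor $z$ of $x$ is \emph{light} if $d(z)=3$ and $xz$ has at least one flank, or $d(z)=4$ and $xz$ has two flanks.
\item A neighbor $z$ of $x$ is \emph{full} if $d(z)=3$ and $xz$ has two flanks.
\item A \emph{couple} at $x$ is a pair of light $3$-neighbors $y,y'$ on a $4$-face $xyty'$.
\item A \emph{hub} is a $5$-vertex incident with five $3$-faces.
\end{itemize}

\subsection{Recoloring tools}

Let $xz\in E(G)$, and let $Q$ be a set of common neighbors of $x$ and $z$ in $G$. Unless stated otherwise, $Q$ is the set of true flanks of $xz$. Consider a partial coloring in which $xw$ and $zw$ are colored for all $w\in Q$. To \emph{switch at} $w$ is to interchange $[xw]$ and $[zw]$.

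Given $\alpha\in M(x)$, put $\alpha_0=\alpha$, and put $\alpha_{i+1}=[xw]$ as long as $\alpha_i=[zw]$ for some $w\in Q$. The map $[zw]\mapsto[xw]$ is injective and $\alpha$ is not in its image. So the sequence stops, and different colors $\alpha$ give different last terms.

If the last term is present at $z$, then $z$ \emph{blocks} $\alpha$. Otherwise $z$ \emph{accepts} $\alpha$, by the following operation. If the sequence has one term, recolor $xz$ with $\alpha$; this is a \emph{direct} acceptance. Otherwise switch simultaneously at all the vertices $w$ that were used. Afterwards $\alpha$ is present at $x$, and a color formerly on $xz$ or on an edge $xw$ is missing at $x$. That color is \emph{released}.

Let $c(z)$ be the number of colors present at $z$, not counting $[xz]$. The last term of the sequence is neither $[xz]$ nor any $[zw]$ with $w\in Q$. This proves the next lemma.

\begin{lemma}\label{exch}
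For given colors on $z$, on its edges and on the edges $xw$ $(w\in Q)$, the vertex $z$ blocks at most $c(z)-|Q|$ colors. Two different colors release the same color only if both are accepted directly.
\end{lemma}

In particular, if all its flanks are true, a light neighbor blocks at most one color and a full neighbor blocks none.

\begin{lemma}\label{valve}
Let $x$ miss $\alpha$, and suppose that $x$ has one of the following, with all the edges involved colored:
\begin{itemize}
\item[\rm(a)] a $2$-neighbor $y$ whose other neighbor is adjacent to $x$ in $G$;
\item[\rm(b)] a full neighbor $y$, together with the corresponding $2$-vertex $u$ if a flank edge of $xy$ is virtual;
\item[\rm(c)] a couple $y,y'$ with true flanks.
\end{itemize}
Then $x$ can be made to miss another color in place of $\alpha$, without changing $C(v)$ for any other big vertex $v$. Only edges at these small vertices, and edges from $x$ to their neighbors, are recolored.
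\end{lemma}

\begin{proof}
Lemma \ref{exch} gives (a), and it gives (b) if both flanks are true. In (b), let $xw'$ be virtual and let $w$ be the other flank. If $u$ (with $Q=\emptyset$) and $y$ both block $\alpha$, then $[uw']=[yw]=\alpha$ and $[xw]=[yw']$. Interchange the two colors on the path $xwyw'u$.

In (c), let $xyty'$ be the $4$-face and let $w,w'$ be the flanks of $xy,xy'$. Suppose that $y$ and $y'$ both block $\alpha$. By symmetry $[y't]\ne\alpha$, so $[y'w']=\alpha$ and $[xw']=[y't]=:\gamma$. If $[yt]=\alpha$, interchange $\alpha$ and $\gamma$ on the path $xw'y'ty$, and also switch at $w$ if $[yw]=\gamma$. If $[yt]\neq\alpha$, then $[yw]=\alpha$ and $[xw]=[yt]$. Interchange $[yt]$ and $[y't]$, and then switch at $w$.
\end{proof}

A structure as in (a) or (b) is a \emph{valve} at $x$. An $8$-vertex with no valve is \emph{rich}. Every other big vertex is \emph{loose}.

Let $y$ be a small neighbor of $x$. For a family of colorings of $G-xy$, let $R$ be the set of colors that are missing at $x$ in some member. The family is a \emph{probe} of \emph{order} $|R|$ if $C(y)\subseteq R$ in every member. An element is \emph{fixed} if its color, if any, is the same in all members.

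\begin{lemma}\label{probe}
Consider a probe for $xy$.
\begin{itemize}
\item[\rm(a)] Let $z\ne y$ be a $5^-$-neighbor of $x$ such that $z$ and its edges are fixed. If $xz$ has $i$ true flanks with fixed flank edges, then $|R|\le c(z)-i$.
\item[\rm(b)] Suppose that $xy$ has $j$ flanks, all true, and that its flank edges and the edges at $y$ are fixed. Then switches at these flanks extend the probe to one of order $d(y)-1+j$.
\end{itemize}
\end{lemma}

\begin{proof}
No fixed edge at $x$ has its color in $R$. If (a) fails, then by Lemma \ref{exch}, in some member $z$ accepts a color and releases the color of a fixed edge. This contradicts \eqref{eq1}. In (b) we have $R=C(y)$. For each flank $w$, switch at $w$ in a member in which $x$ misses $[yw]$.
\end{proof}

\subsection{Vertices of degree eight}

\begin{lemma}\label{two}
Let $x$ have a $2$-neighbor $u$, whose other neighbor is $x'$.
\begin{itemize}
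\item[\rm(a)] If $x$ is doubled, then it has at most one light neighbor. If $z$ is such a neighbor, then $d(z)=4$, and every coloring of $G-xu$ lies in a probe of order $3$ in which only edges at $u$ and $z$ and flank edges of $xz$ vary.
\item[\rm(b)] If $xx'$ is virtual, then $x$ has at most one couple. If moreover $x$ has a full neighbor $y$, then $x'$ is a flank of $xy$, and $x$ has at most one other light neighbor, which is a $4$-vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi$ be a coloring of $G-xu$. Then $x$ misses only $\alpha=[ux']$. In (a), put $w=x'$ and let $P$ be the path $xx'u$.

In (b), by \eqref{eq1} and Lemma \ref{valve}, every full neighbor and every couple has $x'$ as a flank. We may assume that one exists. Let $w$ be its other flank. For a full neighbor $y$, let $P=xwyx'u$. As $y$ blocks $\alpha$, we have $[yw]=\alpha$ and $[xw]=[yx']$. For a couple on $xyty'$, with $x'$ the flank of $xy$, let $P=xwy'tyx'u$. As $y$ and $y'$ block $\alpha$, we have $[yt]=[y'w]=\alpha$ and $[xw]=[y't]$. Also $[yx']=[xw]$, since otherwise interchanging the colors on $xwy'ty$ contradicts \eqref{eq1}.

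In each case $P$ is colored alternately with $\gamma=[xw]$ and $\alpha$. Interchanging these colors on $P$ gives a second coloring, and the two colorings form a probe with $R=\{\alpha,\gamma\}$.

Let $z$ be a light neighbor not on $P$. By Lemma \ref{probe}(a), $w$ or $x'$ is a flank of $xz$. The edge from $z$ to this flank has a color $\eta\notin R$. Since $z$ accepts no color of $R$ directly, $d(z)=4$. This proves the assertion about couples, so in (b) we now take $y$ to be full.

Suppose that $w$ is a flank of $xz$. The other flank $v$ is true. By the symmetry between the two colorings, assume that $[zv]=\alpha$. A switch at $v$ would contradict \eqref{eq1}, so $[xv]=\eta$. In $\varphi$, interchange $\alpha$ and $\eta$ on the path $xvzwu$ in (a), or on $xvzwy$ in (b). Now $x$ misses $\eta$. In (b) this contradicts \eqref{eq1}, so $xz$ has the flank $x'$ and $z$ is unique. In (a) we have the required probe of order $3$. A second light $4$-neighbor would have a fixed flank edge, contrary to Lemma \ref{probe}(a).
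\end{proof}

\begin{lemma}\label{eight}
Let $x$ be an $8$-vertex with no $2$-neighbor.
\begin{itemize}
\item[\rm(a)] There is at most one couple at $x$.
\item[\rm(b)] If $x$ has a full neighbor $y$, then it has at most one other light neighbor.
\item[\rm(c)] If $y$ and $z$ are full neighbors of $x$, then $xy$ and $xz$ have no common flank. Moreover, $G-xy-xz$ has a coloring with $M(x)=C(y)$ in which $z$ misses both colors of $C(y)$ and both colors on the flank edges of $xy$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Two couples have at most one common flank. Name the first $y,y'$ so that the flank of $xy'$ is not a flank of the second. Color $G-xy$ and apply Lemma \ref{valve} to the second couple. This gives a probe of order $2$, and $y'$ contradicts Lemma \ref{probe}(a).

\smallskip
(b) Let $z,z'$ be two other light neighbors, and let $w_1,w_2$ be the flanks of $xy$. In a coloring of $G-xy$, the vertex $y$ accepts the color missing at $x$ by one or two switches. Call the result the \emph{turn} of the coloring.

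Suppose that in some coloring $\varphi$ of $G-xy$ the vertex $z$ accepts the missing color. By \eqref{eq1} it releases the other color at $y$, so we obtain a probe of order $2$. If $xy$ and $xz$ have no common flank, Lemma \ref{probe}(b) gives a probe of order $4>c(z')$. Otherwise, adding the turn of $\varphi$ gives a probe of order $3$. Here either $c(z')=2$, or $xz'$ has a fixed flank edge because $d(x)>6$. Both cases contradict Lemma \ref{probe}(a).

So neither $z$ nor $z'$ ever accepts the missing color. Each blocks at most one color, so every turn changes a flank edge of $xz$ and one of $xz'$. Hence, say, $w_1$ is a flank of $xz$ and $w_2$ is a flank of $xz'$, and every turn switches at both. In particular, the sets $\{[xw_i],[yw_i]\}$, $i=1,2$, intersect in every coloring of $G-xy$. After renaming colors, a coloring and its turn are the following two colorings.
\[
\begin{array}{c|c|cccc}
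 &M(x)&[xw_1]&[yw_1]&[xw_2]&[yw_2]\\ \hline
\varphi&\{1\}&2&1&3&2\\
\varphi'&\{3\}&1&2&2&3
\end{array}
\]
The colors $1$ and $3$ are present at $z$ and at $z'$. If $[zw_1]\ne3$, then $2\in M(z)$, and interchanging $[yw_1]$ and $[zw_1]$ in $\varphi'$ makes the two sets disjoint. So $[zw_1]=3$, and symmetrically $[z'w_2]=1$.

Suppose that $2\in C(z)$. Then $d(z)=4$, and the other flank $v$ of $xz$ has $[zv]\in\{1,2\}$ and $[xv]\notin\{1,2,3\}$. If $[zv]=1$, then $z$ accepts $1$ in $\varphi$. If $[zv]=2$, then in $\varphi$ switch at $v$ and give $xw_1,yw_1,zw_1$ the colors $1,3,2$, contradicting \eqref{eq1}. Thus $2\in M(z)$, and symmetrically $2\in M(z')$. In $\varphi'$, give $xw_2,yw_2,z'w_2$ the colors $3,1,2$. Now $x$ misses $2$ and $z$ accepts it, a contradiction.

\smallskip
(c) Let $w_1$ be a flank of $xy$ that is not a flank of $xz$, let $w_2$ be the other flank of $xy$, and put $r_i=[yw_i]$. Whichever of $r_1,r_2$ is missing at $x$, the vertex $z$ accepts it and releases the other. So $[xw_1]\notin\{r_1,r_2\}$, and we may assume that $x$ misses $r_1$. After a switch at $w_1$, the vertex $z$ would accept the former color of $xw_1$ and again release $r_2$. By Lemma \ref{exch}, $[xz]=r_2$ and $r_1,[xw_1]\in M(z)$.

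Recolor $xz$ with $r_1$. If $w_2$ is a flank of $xz$, interchange $[yw_2]$ and $[zw_2]$ and color $xy$ with $r_2$, a contradiction. So it is not, and the symmetric argument gives $[xw_2]\in M(z)$. Finally, erase $[xz]$.
\end{proof}

\subsection{Adjacent vertices of degree five}

Let $p,q$ be adjacent $5$-vertices with two common neighbors $w,w'$. Consider a partial coloring in which $p$, $q$ and $pq$ are uncolored, while the other edges at $p,q$ and the other neighbors of $p,q$ are colored. Let $E$ and $F$ be the sets of colors on the edges at $p$ and on the neighbors of $p$, respectively. Define $E'$ and $F'$ in the same way for $q$.

A \emph{swap} at $w$ interchanges $[pw]$ and $[qw]$. It is \emph{possible} if the result is proper. The partial coloring is \emph{stuck} if it cannot be extended to $p$, $q$ and $pq$, even after swaps at $w$ and $w'$. If everything else in $G$ is colored, then it is stuck.

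\begin{lemma}\label{pair}
In a stuck coloring, $E$ is determined by $E'$, $F$ and $F'$. If $|E\cap E'|\ge2$, then $E\cap F=E'\cap F'=\emptyset$, $E\cup F=E'\cup F'$, and no swap is possible.
\end{lemma}

\begin{proof}
Let $Y,Y',K$ be the sets of colors available for $p,q,pq$. They are nonempty, and $|K|=1+|E\cap E'|$.

Suppose that $K=\{a\}$. Then $Y-a\subseteq E'$ and $Y'-a\subseteq E$ are disjoint, so one of them is empty, say $Y=\{a\}$. Thus $F=E'$. Swap at $w$, give $p$ the former color of $pw$, and give $pq$ the color $a$. Now $[p]$ and $[w]$ both occur on edges at $q$. So at most eight colors are forbidden for $q$, a contradiction.

Hence $|K|\ge2$, and Hall's theorem leaves two cases. In the first, $Y=Y'$ is a single color. Then $E\cap F=E'\cap F'=\emptyset$, $E\cup F=E'\cup F'$, and $E$ is the complement of $F\cup Y'$.

In the second, $|K|=2$ and $Y\cup Y'\subseteq K$. Then $F$ contains the three colors of $E'\setminus E$, so one of $[w],[w']$ lies in $E'\setminus E$. Likewise $F'\supseteq E\setminus E'$, and the other of $[w],[w']$ lies in $E\setminus E'$. This accounts for all of $F$ and $F'$. It follows that $Y=Y'=K$ and $E=(E'\setminus F)\cup(F'\setminus E')$.

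The two cases are distinguished by $|Y'|$, so $E$ is determined. If $|E\cap E'|\ge2$, we are in the first case. A swap would then give a stuck coloring with the same $|E\cap E'|$ and with $E\cap F\ne\emptyset$, which is impossible.
\end{proof}

\begin{lemma}\label{hubs}
Let $p$ be a hub with a $5$-neighbor $q$ and another low neighbor $s$. Then $s$ is a flank of $pq$, and $qs$ lies on a $4^+$-face. In particular, a hub adjacent to a hub has no other low neighbor, and no three consecutive neighbors of a vertex are hubs.
\end{lemma}

\begin{proof}
Color $G-pq$ and erase $[p]$ and $[q]$. If $s$ is not a flank of $pq$, apply Lemma \ref{exch} to $sp$, with $c(p)=3$ and two flanks. As $s$ misses two colors, $p$ accepts one. This changes $E$ but none of $E',F,F'$, contrary to Lemma \ref{pair}.

So $s$ is a flank. Recoloring only $ps$ or only $qs$ is impossible for the same reason, so $M(s)\subseteq E\cap E'$. The swap at $s$ is therefore impossible. The rest of the argument is symmetric in $p$ and $q$, so assume that $e=[ps]\in E'$.

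Suppose that $qs$ lies on two $3$-faces. Apart from $p$ and $q$, all but at most two neighbors of $s$ are adjacent to $p$ or $q$, and so have colors outside $E\cap E'$. Hence some $m\in M(s)+e$ is on no neighbor of $s$. Recolor $s$ with $m$, and if $m=e$, give $ps$ the former color of $s$. We still have $|E\cap E'|\ge2$, but $m\in E'\cap F'$. This contradicts Lemma \ref{pair}.
\end{proof}

\begin{lemma}\label{path}
If $q,p,q'$ are consecutive $5$-vertices on a $4^+$-face, then at most one of $pq$, $pq'$ lies on a $3$-face.
\end{lemma}

\begin{proof}
Otherwise the neighbors of $p$ are $q,w,v,w',q'$ in this order, and $qw,q'w'\in E(G)$. Color $G-pq$ and erase $[p]$ and $[q]$. If $qq'\in E(G)$, then as above $E\cap E'$ contains the three colors of $M(q')$. So the swap at $q'$ is possible, contrary to Lemma \ref{pair}. Hence $qq'\notin E(G)$.

Erase also $[q']$ and $[pq']$. Let $P,S,S'$ be the sets of colors on the edges at $p,q,q'$. Let $Z,Y,Y',K,K'$ be the sets available for $p,q,q',pq,pq'$. Then $|Z|\ge3$, $|K|,|K'|\ge2$, and $Y,Y'\ne\emptyset$. Let $X$ be the set of colors on the neighbors of $q$.

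If $P\cap S=\emptyset$, $P\subseteq X$ and $[qw]\notin X$, then interchange $[pw]$ and $[qw]$. Afterwards $[pw]\notin X$, and the analogous operation at $w'$ does not affect this. So we may assume that this situation occurs neither for $q$ nor for $q'$. Then $q$ has one of the following types, and so does $q'$.
\begin{itemize}
\item[I.] Some $a\in Y$ has $|K-a|\ge2$. This holds if $P\cap S\neq\emptyset$ or $P\not\subseteq X$.
\item[II.] $P\cap S=\emptyset$ and $X=P+[qw]$. Then $Y=K$, $|K|=2$ and $[w]\in P$.
\end{itemize}
If both have type II, then $|Z|\ge5$, and we color $p$ outside $K\cup K'$. If $q$ has type II and $q'$ has type I with color $b$, then $|Z|\ge4$, and we color $p$ outside $K+b$ and $q'$ with $b$. In both cases we can then color $pq'$, $pq$ and the remaining vertices, in this order.

So both have type I, with colors $a$ and $b$. Put these on $q$ and $q'$. By Hall's theorem, $K-a=K'-b$ is a $2$-set containing $Z\setminus\{a,b\}$. Hence $Z\subseteq K\cup K'$ and $|K\cup K'|\in\{3,4\}$. The $6-|K\cup K'|$ colors outside $P\cup K\cup K'$ lie in $S\cap S'$, and they are among $[w],[v],[w']$. So, up to symmetry, $|K|=3$ and $[w]\in S$. Then $Y$ contains a second color $a'$, and $K-a'\neq K'-b$. Using $a'$ in place of $a$, we color $G$.
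\end{proof}

\subsection{Tight edges and vertices of degree seven}

Let $y$ be a small neighbor of $x$ such that $xy$ has two flanks. We call $xy$ \emph{tight} if $d(x)+d(y)=10$, or if $d(x)=8$ and $y$ is one of two full neighbors of $x$. In both cases $x$ has no $2$-neighbor, by Lemmas \ref{basic} and \ref{two}.

\begin{lemma}\label{tight}
Let $xy$ be tight.
\begin{itemize}
\item[\rm(a)] Each flank $w$ of $xy$ is an $8$-vertex with no $2$-neighbor. If $v\ne y$ is a light neighbor of $w$, then $x$ is a flank of $wv$.
\item[\rm(b)] If $d(y)=4$, then $x$ is adjacent to no hub and to no other small vertex.
\item[\rm(c)] If $d(y)=3$ and $p$ is a hub adjacent to $x$, then $xp$ and $xy$ have a common flank, and $p$ is adjacent to no hub.
\end{itemize}
\end{lemma}

\begin{proof}
If $d(x)+d(y)=10$, every coloring of $G-xy$ has $M(x)=C(y)$. Otherwise we use the coloring of Lemma \ref{eight}(c), and color $xz$ last with one of the four colors named there. In both cases we obtain a probe of order $d(y)+1$. Only edges at $y$, flank edges of $xy$, and possibly $xz$ vary in it.

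(a) Let $r=[yw]$ and $\gamma=[xw]$. If $[yw]$ is erased, then $w$ misses $r$, or it misses $\gamma$ if we first switch at $w$. Suppose that (a) fails. Then $w$ misses a further color $\nu$, or a $2$-neighbor or light neighbor of $w$ accepts one of $r,\gamma$ at $w$ and releases a color $\nu$. This operation recolors no edge at $x$ or $y$. By symmetry, assume that no switch was needed. If $\nu$ is missing at $y$, color $yw$ with $\nu$. Otherwise $\nu\in M(x)$, and we color $xw$ with $\nu$ and $yw$ with $\gamma$. In both cases $xy$ can take $r$, a contradiction.

(b) The probe has order $5$, and the edge from $x$ to a hub has a fixed flank edge. Apply Lemma \ref{probe}(a).

(c) The probe has order $4$, so Lemma \ref{probe}(a) gives the common flank. Let $m$ be the other flank of $xp$. Since $d(x)\ge7$, the edges $xm$ and $xy$ have no common flank, so $m$ is not a hub. Suppose that $p$ is adjacent to a hub $q$. Erase $[p],[q],[pq]$ in all members of the probe. With $Q=\{m\}$, the vertex $p$ blocks at most two colors, so it accepts two colors of $R$. In each case we color $xy$ with the released color. This gives two stuck colorings with the same $E',F,F'$ and different $E$, contrary to Lemma \ref{pair}.
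\end{proof}

\begin{lemma}\label{seven}
Let $d_H(x)=7$.
\begin{itemize}
\item[\rm(a)] If $x$ has a light $3$-neighbor, then it has no other light neighbor.
\item[\rm(b)] If $x$ has two light neighbors, then it has no third, and it is adjacent to no hub.
\item[\rm(c)] If $x$ has a light neighbor, then it is adjacent to at most two hubs.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) and (b) we have $d(x)=7$, by Lemma \ref{two}(a).

(a) If $y$ is a $3$-neighbor, a single coloring of $G-xy$ is a probe of order $2$. Apply Lemma \ref{probe}(a).

\smallskip
(b) Let $y,z$ be light $4$-neighbors, and let $v$ be a flank of $xz$ but not of $xy$. For a coloring $\varphi$ of $G-xy$, let $R(\varphi)$ be the set of colors missing at $x$ in $\varphi$ or after switches at flanks of $xy$. As $x$ misses two colors and $y$ blocks at most one, $|R(\varphi)|\ge3$.

Suppose that $M(x)\subseteq C(z)$ in every coloring of $G-xy$. Then $R(\varphi)=C(z)-[xz]$ for every $\varphi$. Choose $\varphi$ in which $x$ misses $[zv]$. Since $[xv]\notin R(\varphi)$, we can switch at $v$, obtaining $\varphi'$. The pair $\varphi,\varphi'$ is a probe, so $|R(\varphi)\cup R(\varphi')|\ge5$ by Lemma \ref{probe}(b). But the switch changed only one color at $z$, so this union has four elements, a contradiction.

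Thus $z$ accepts a color directly in some coloring, and then $[xz]\in C(y)$. Erase $[xz]$, so that $M(x)=C(y)$. Consider three classes of colors: the pair $\{[xw],[yw]\}$ for each flank $w$ of $xy$, and the remaining color at $y$. By switches, $x$ can be made to miss any choice of one color from each class.

Let $D$ consist of those of the five colors that are missing at $z$, so that $|D|\ge2$. If $D$ is a single class, then $[zv]$ lies in another class. Color $xz$ from $D$, make $[zv]$ missing at $x$, and switch at $v$. This contradicts \eqref{eq1}. So $D$ meets two classes, and each of the five colors can be left missing while $xz$ is colored from $D$. These colorings form a probe of order $5$, in which only $xz$, the edges at $y$ and the flank edges of $xy$ vary. Now (b) follows from Lemma \ref{probe}(a).

\smallskip
(c) Let $z$ be a light neighbor. The two vertices next to $z$ around $x$ are not hubs. Suppose that $x$ is adjacent to three hubs. By Lemma \ref{hubs}, its other four neighbors are $p,q,m,s$ in this order, where $p,q,s$ are hubs and $s$ is adjacent to neither $p$ nor $q$.

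Let $y=z$ if $d(x)=7$, and let $y$ be the $2$-neighbor of $x$ otherwise. In any coloring $\varphi$ of $G-xy$ there is a set $A$ of three colors, each of which can be made missing at $x$ without recoloring $xm$ or an edge at $p,q,s$. If $d(y)\le3$, these colorings belong to a probe in which those edges are fixed, by Lemma \ref{two}(a) or \ref{probe}(b). If $d(y)=4$, take $A\subseteq R(\varphi)$.

Put $\zeta=[xp]$ and $\zeta'=[xq]$. Let $P$ and $P'$ be the sets of colors on the three edges at $p$ and at $q$ other than $xp,xq,pq$. Erase $[p],[q],[pq]$. If $P=P'=A$, make $[qm]$ missing at $x$ and interchange $[xm]$ and $[qm]$. Then $|E\cap E'|=2$ and the swap at $x$ is possible. By Lemma \ref{pair} we obtain a coloring of $G-xy$, and it has $P\ne P'$. Starting from it if necessary, we may assume that $P,P'$ are not both equal to $A$. By symmetry, let $\beta\in A\setminus P'$.

Consider the partial colorings obtained by making a color of $A$ missing at $x$, putting it on one of $xp,xq$, and putting $\zeta$ or $\zeta'$ on the other. Denote them by $([xp],[xq])$, and suppose that all are stuck. By Lemma \ref{pair}, $|A\setminus P|\le1$ and $|A\setminus P'|\le1$. Also $\zeta'\in P$, since otherwise $(\zeta,\beta)$ and $(\zeta',\beta)$ contradict that lemma. So $P=A-\alpha+\zeta'$ for some $\alpha\in A$, and symmetrically $P'=A-\beta+\zeta$. Both $(\alpha,\zeta')$ and $(\zeta,\beta)$ have $|E\cap E'|=3$. Lemma \ref{pair} gives $\zeta\in F$ for the first and $\zeta\notin F$ for the second, a contradiction.

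So one of them yields a coloring of $G-xy$ in which $x$ misses $\zeta$ or $\zeta'$. If $d(y)\le3$, this contradicts \eqref{eq1}. If $d(y)=4$, the colorings just before and after the changes at $p$ and $q$ form a probe. Lemma \ref{probe}(b) extends it to order $5$ with $xm$ fixed, and then $s$ contradicts Lemma \ref{probe}(a).
\end{proof}

\subsection{Hubs with two low neighbors}

A hub is \emph{chordless} if no two nonconsecutive neighbors of it are adjacent in $H$.

\begin{lemma}\label{wheel}
Let $p$ be a chordless hub with neighbors $x_1,\dots,x_5$ in cyclic order, in either direction. Then neither of the following configurations occurs.
\begin{itemize}
\item[$W_1$:] $x_1,x_3$ are low, and $x_2,x_4$ are loose.
\item[$W_2$:] $x_2,x_3$ are low, and $x_1,x_4,x_5$ are loose.
\end{itemize}
\end{lemma}

\begin{proof}
Put $(s,t)=(x_1,x_2)$ in $W_1$ and $(s,t)=(x_2,x_1)$ in $W_2$. In both, put $(s',t')=(x_3,x_4)$. Fix a valve at each loose $8$-vertex. The small vertices of a valve at $x$ are adjacent only to $x$ and to $7^+$-vertices adjacent to $x$ in $H$. So a valve recolors no edge at a low vertex. Since $p$ is chordless, valves at $t$ and $t'$ have no edge in common.

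A \emph{state} is a coloring of $G-p$ together with lists $L_i=L(x_i)$, chosen as follows.
\begin{itemize}
\item For $s$ and $s'$, the list consists of any three missing colors.
\item For $t$ and $t'$, it consists of any two missing colors if the degree is at most $7$. For an $8$-vertex, it consists of the missing color and the color that the valve would release.
\item $L_5=\{b\}$, where $b$ is any color missing at $x_5$.
\end{itemize}
Any choice of one color from each list can be made missing simultaneously. Let $N$ be a set of four colors that are on none of $x_1,\dots,x_5$. Colors not in $N$ are called \emph{outer}. Since $G$ has no coloring, $L_1,\dots,L_5,N$ have no system of distinct representatives.

Let $x_i,x_j$ be consecutive, one of them being $s$ or $s'$, and write $\rho_{ij}=[x_ix_j]$. Note that $\rho_{ij}\notin L_i\cup L_j$. To \emph{pivot $ij$} on a color $\alpha\in L_i\cap L_j$ is to make $\alpha$ missing at both ends and recolor $x_ix_j$ with $\alpha$. Both lists lose $\alpha$ and gain the former color $\rho_{ij}$. If one end is $t$ or $t'$, the second color of its list may also change. Nothing else in the lists changes.

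\begin{claim}\label{c1}
If $x_i\in\{t,t'\}$ is next to $x_5$ and $b\in L_i$, then we can pass to a state in which $L_i$ contains a new color, changing no list other than $L_i$ and $L_5$.
\end{claim}

\noindent\textbf{Proof of Claim \ref{c1}.}
It suffices to make $x_i$ miss each of three colors. Make $b$ missing at $x_i$. Let $e$ be the edge $x_ix_5$ or, if this is virtual, the edge from $x_i$ to the corresponding $2$-vertex. Recoloring $e$ with $b$ makes $x_i$ miss the former color $a$ of $e$. If $d(x_i)\le7$, there is a third missing color.

Otherwise let $y$ be as in Lemma \ref{valve}, and let $w$ be a true flank of $x_iy$, or the other neighbor of $y$ if $d(y)=2$. If $w\ne x_5$, then $y$ blocks at most one of $a,b$ with $Q=\{w\}$. If $w=x_5$, then $[yw]\notin\{a,b\}$, so $y$ accepts one of $a,b$ directly. Either way a third color is released. \hfill$\blacksquare$

\medskip
A state is \emph{singular} if $b\in L(t)=L(t')$, and \emph{regular} otherwise. By Claim \ref{c1}, any state can be made regular without changing $L_1,L_2,L_3$.

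\begin{claim}\label{c2}
Let $i\ne j$, and suppose that the state is regular or that one of $x_i,x_j$ is $s$ or $s'$. If $u\in L_i$ and $u'\in L_j$ are outer colors, then $u=u'$.
\end{claim}

\noindent\textbf{Proof of Claim \ref{c2}.}
In a singular state $L_4,L_5\subseteq L(t)$, so it suffices to treat regular states. Suppose that $u\ne u'$. Then no four lists lie in $N$, and no $5$-set contains $N$ and all five lists. By regularity, no three lists lie in a $2$-set. By Hall's theorem, either four lists lie in a $3$-set or all five lie in a $4$-set. Call $(s,t)$ and $(s',t')$ \emph{blocks}, and say that $x_i$ \emph{takes} the color given to $px_i$.

Suppose that four lists lie in a $3$-set $X$. They include those of a block, say $(s,t)$. Let $\rho=[st]$. The three of these vertices other than $t$ can take the colors of $X$. Pivot on a color of $L(t)$ not taken by $s$, and let $t$ take $\rho$. By the preceding paragraph, the fifth list and $N$ have distinct representatives outside $X+\rho$, unless the fifth list lies in $X+\rho$.

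So all five lists lie in a $4$-set $D$. If their union has only three colors, choose $D$ to contain $[st]$. We have $|N\setminus D|\ge2$. So it suffices to color the edges at $p$ with at most one color outside $D$.

Consider a block, say $(s,t)$, with $\rho=[st]$. Call it \emph{closed} if $\rho\in D$, and \emph{open} otherwise. A closed block has $L(t)\subseteq L(s)=D-\rho$, and with at most one pivot it can take any two colors of $D$. An open block can take $\rho$ together with any color of $\Lambda$, where $\Lambda=L(s)$ if $L(t)\subseteq L(s)$, and otherwise $\Lambda$ is the $2$-set $L(s)\setminus L(t)$.

If exactly one block is open, it takes $\rho$ and a color of $\Lambda-b$. The closed block takes the other two colors of $D-b$.

Suppose that both blocks are open. Then $\Lambda,L(s'),L(t'),L_5$ have no distinct representatives. So either $b\in\Lambda=L(t')$, or these four sets lie in $L(s')$. If $L(t)\subseteq L(s)$, it follows that all five lists lie in $L(s')$, and then $(s,t)$ is closed by the choice of $D$. Thus $L(t)\not\subseteq L(s)$, and likewise $L(t')\not\subseteq L(s')$. Hence $b\in\Lambda=L(t')$, and symmetrically $b\in L(t)$. But $\Lambda\cap L(t)=\emptyset$.

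Finally, suppose that both blocks are closed. In $W_1$ we have $\rho_{51}\notin D$. Let $(s,t)$ take two colors of $D$ so that $b$ is left missing at $x_1$. (If $b=\rho_{12}$, pivot $12$ and let $x_2$ take $b$.) Pivot $51$ on $b$, and let $x_5$ take the former color $\rho_{51}$. The other block takes the rest of $D$.

In $W_2$ we have $\rho_{23}\notin D$. If $b=\rho_{12}=\rho_{34}$, let $x_1,x_3,x_4$ take the colors of $D-b$. Otherwise, by symmetry, $b\ne\rho_{12}$. Let $x_1$ take a color $a\in L_1-b$, and let $(s',t')$ take $D-a-b$; then $x_3$ still misses $a$ or $b$. In both cases $x_2$ and $x_3$ still miss a common color. Put it on $x_2x_3$, and let $x_2$ take the former color $\rho_{23}$. \hfill$\blacksquare$

\medskip
A color is \emph{admissible} for a vertex if it is on none of its neighbors. Each of $s,s'$ has at most three neighbors outside $\{p,x_1,\dots,x_5\}$, so each has an admissible color in $N$.

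\begin{claim}\label{c3}
Let $x_h\in\{s,s'\}$, and let $m\in N\cap L_h$ be admissible for $x_h$. Let $L_i$ contain an outer color $u\ne[x_h]$, where possibly $i=h$. Then $m\notin L_j$ for every $j\notin\{h,i\}$ such that Claim \ref{c2} applies to $i,j$.
\end{claim}

\noindent\textbf{Proof of Claim \ref{c3}.}
Recolor $x_h$ with $m$, and replace $m$ in $L_h$ by the former color $f$ of $x_h$. For the new state we may use a set $N'\supseteq N-m$ in place of $N$. Then $m\notin N'$, and at least one of $f,u$ is not in $N'$. So $m\in L_j$ would contradict Claim \ref{c2}. \hfill$\blacksquare$

\medskip
From now on we fix $N$ and the colors of the vertices, and consider only states with these vertex colors.

\medskip\noindent\textbf{Configuration $W_1$.} We use the following observation.
\begin{itemize}
\item[$(*)$] If $L_1\cup L_5\subseteq D$, $|D|=4$ and $L_1\cap L_2\neq\emptyset$, then pivots at $x_1$ bring a color outside $D$ into $L_1$.
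\end{itemize}
Indeed, pivot $12$. If $\rho_{12}\in D$, then $\rho_{51}\notin D$, and $b\in L_1$ before or after this pivot. So we can pivot $51$.

\medskip\noindent\textbf{Case 1.} \emph{In some regular state, $L_1$ or $L_5$ contains an outer color $u$.}

Put $U=N+u$. By Claim \ref{c2}, $L_2,L_3,L_4\subseteq U$.

Suppose first that $L_2=L_4=U\setminus L_3$. Then $u\in L_3\cup L_4$, so all lists lie in $U$. Also $b\in L_3$ by regularity, and $\rho_{23}\notin U$. If $L_1\cap L_2=\emptyset$, then $L_1=L_3$, and we pivot $51$. By Claim \ref{c2} the new color of $L_1$ lies in $U$, and hence in $L_2$. So in any case we can pivot $12$. The color that enters $L_1$ and $L_2$ lies in $U$, and hence in $L_3$. Pivot $23$ on it. Now $L_2$ and $L_3$ contain a color outside $U$, while $u$ still lies in $L_1$, $L_3$ or $L_4$. This contradicts Claim \ref{c2}.

Hence we can pivot $23$ or $34$, and by Claim \ref{c2} the new color of $L_3$ lies in $U$. The old and new lists $L_3$ cover four colors of $U$, so one of them allows the other pivot. It follows that $L_3+\rho_{23}+\rho_{34}=U$, and that pivots at $x_3$ can bring any color of $U$ into $L_3$.

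Bring an admissible color $m\in N$ into $L_3$. If $u\notin L_3$, then $u=[x_3x_j]$ for some $j\in\{2,4\}$, so $u\notin L_j$. In particular, the state is regular if $b=u$. By Claims \ref{c2} and \ref{c3}, $L_j\subseteq U-u-m$. So $L_j$ meets $L_3-m$, and a pivot brings $u$ into $L_3$. Thus we may assume that $u,m\in L_3$. By the same claims, in every state with this $L_3$ the other lists lie in $U-m$. This contradicts $(*)$.

\medskip\noindent\textbf{Case 2.} \emph{$L_1\cup L_5\subseteq N$ in every regular state.}

Then $L_1\subseteq N$ in every state. By $(*)$, $L_1\cap L_2=\emptyset$ in every state.

Suppose that in some state, which we may take to be regular, both colors of $L_2$ are outer. The other lists lie in $N$. So we can pivot $34$, and $\rho_{34}\in N$ by Claim \ref{c2}. We may therefore assume that $L_3$ contains an admissible color $m\in N$. As $L_4$ meets $N$, the state is regular, and it stays so under pivot $51$. By Claim \ref{c3}, $b\in L_1=N-m$. But then pivot $51$ brings $m$ into $L_1$, contrary to Claim \ref{c3}.

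So in every state $L_2$ consists of an outer color and the color of $N\setminus L_1$. Fix a regular state, write $L_2=\{u,n\}$ with $n\in N$, and put $U=N+u$. Then $L_3,L_4\subseteq U$. We have $b=n$, since otherwise pivot $51$ brings $n$ into $L_1$. In every state with this $L_1$ we have $n\notin L_3$, since otherwise pivot $23$ removes $n$ from $L_2$.

If $L_3\cap L_4=\emptyset$, then $b=n\in L_4$, and Claim \ref{c1} brings a new color into $L_4$. By Claim \ref{c2} this color lies in $U$, and hence in $L_3$. So we may assume that pivot $34$ is possible. Then $\rho_{34}\in U-n$, and each color of $U-n=L_1+u$ can be brought into $L_3$ without changing $L_1$ or $L_2$. When $u\in L_3$, pivot $23$ on $u$ brings $v=\rho_{23}\notin U$ into both $L_2$ and $L_3$.

None of the five colors of $L_1+u+v$ is $[x_2]$, and $x_3$ has at most four other colored neighbors. So one of these colors, say $m$, is admissible for $x_3$. If $m\in L_1$, this contradicts Claim \ref{c3} with $(h,i,j)=(3,2,1)$. If $m\in\{u,v\}$, take a state with $m\in L_2\cap L_3$ and recolor $x_3$ with $m$. The set $N$ is still valid, and the former color of $x_3$ is an outer color that enters $L_3$. This contradicts Claim \ref{c2}.

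\medskip\noindent\textbf{Configuration $W_2$.} This configuration is symmetric under $x_1\leftrightarrow x_4$, $x_2\leftrightarrow x_3$.

\medskip\noindent\textbf{Case 1.} \emph{$L_2\cap L_3=\emptyset$ in some state.}

By Claim \ref{c2} and symmetry, $L_3$ contains two outer colors. So in every state with this $L_3$ the other lists lie in $N$. In particular, we can pivot $12$, and $\rho_{12}\in N$. Thus we may assume that $L_2$ contains an admissible color $m\in N$. Put $K=N-m$. By Claim \ref{c3}, the vertices $x_1,x_4,x_5$ miss only colors of $K$, and this remains true after any recoloring of edges not incident with $x_2$ or $x_3$. We show that this is impossible.

If $d(x_5)=8$, the small vertices of its valve cannot have both $x_1$ and $x_4$ as neighbors, since then $d_H(x_5)=4$. The rest of this case is symmetric in $x_1$ and $x_4$, so assume that $x_4$ is not such a neighbor. Then $x_4$ and $x_5$ can independently be made to miss either of two colors of $K$. As $|K|=3$, we can make both miss the same color $\beta$. As in Claim \ref{c1}, recoloring the edge from $x_5$ towards $x_4$ with $\beta$ makes $x_5$ miss a second color $\beta'$.

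Suppose that $x_5$ is on a virtual edge. By Lemma \ref{two}(b), its valve consists of a $2$-vertex and a $3$-vertex. Each accepts one of $\beta,\beta'$, and they release two further colors. This is impossible, since $|K|=3$.

So $x_5x_1\in E(G)$. If $d(x_5)\le7$, then $x_5$ also misses the third color of $K$. Otherwise its valve releases that color for both $\beta$ and $\beta'$, and so it accepts them directly, by Lemma \ref{exch}. In both cases $x_5$ can be made to miss any color of $K$ without recoloring an edge at $x_1$. Hence $[x_5x_1]\notin K$, and we can recolor $x_5x_1$ with a color missing at $x_1$. Now $x_5$ misses a color outside $K$, a contradiction.

\medskip\noindent\textbf{Case 2.} \emph{In some state, $L_2\cap L_3\cap N\ne\emptyset$ and $L_2\cup L_3$ contains an outer color $u$.}

Say $u\in L_3$, and put $U=N+u$. Pivot $23$ on a color of $N$ keeps $u$ in $L_3$. So by Claim \ref{c2} the old and new lists $L_2$ cover four colors of $U$, and one of them meets $L_1$. It follows that $L_2+\rho_{12}+\rho_{23}=U$, and that any color of $U$ can be brought into $L_2$ while $u\in L_3$.

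Bring an admissible color $m\in N$ into $L_2$. If $u\notin L_2$, then $u=\rho_{12}$, and $L_1\subseteq U-u-m$ by Claims \ref{c2} and \ref{c3}. So pivot $12$ brings $u$ into $L_2$ and keeps $m$ there. Thus we may assume that $u,m\in L_2$. In every state with this $L_2$, the other lists lie in $U-m$. So $L_3+\rho_{23}=U-m$ and $L_3\cap L_4\neq\emptyset$. Then pivot $34$ brings a color outside $U-m$ into $L_3$, a contradiction.

\medskip\noindent\textbf{Case 3.} \emph{Neither of the previous cases occurs.}

Suppose that $L_2\cup L_3\subseteq N$ in every state. By pivot $23$, each color of $N$ can be brought into $L_2$, so $\rho_{12}\notin N$. Hence $L_1\cap N=\emptyset$, and likewise $L_4\cap N=\emptyset$. For a regular state this contradicts Claim \ref{c2}.

So take a state with an outer color in $L_2\cup L_3$. By Claim \ref{c2}, $L_2\cap L_3=\{u\}$ for an outer color $u$, and $L_2-u$, $L_3-u$ partition $N$. Then $\rho_{23}\notin N+u$. Applying Claim \ref{c2} before and after pivot $23$, we get $L_1,L_4,L_5\subseteq N$. If $L_1$ meets $L_2$, then pivot $12$ brings a color of $L_3-u$ into $L_2$, which is Case 2. So $L_1=L_3-u$, and likewise $L_4=L_2-u$. This holds in every state with these $L_2,L_3$. But $b\in N=L_1\cup L_4$, so Claim \ref{c1} changes $L_1$ or $L_4$. This contradiction proves the lemma.
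\end{proof}

\begin{corollary}\label{rich}
A chordless hub with $\ell$ low neighbors has at least $\ell-1$ rich neighbors.
\end{corollary}

\begin{proof}
Low vertices are loose, so $W_1$ gives $\ell\le3$. If $\ell=2$, apply $W_1$ or $W_2$. Let $\ell=3$, and let $x$ be a neighbor that is not low. Then some four consecutive neighbors are (low, low, low, $x$) or (low, $x$, low, low). So $x$ is rich, by $W_1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Give each vertex $v$ of $H$ the initial charge $d_H(v)-6$, and each face $f$ the initial charge $2d(f)-6$. By Euler's formula, these charges sum to $-12$. A hub is \emph{weak} if it has at least two low neighbors. By Lemma \ref{hubs}, a weak hub is adjacent to no hub. We move charge by the following rules, counting incidences with faces with multiplicity.

\begin{description}
\item[R1.] Let $f$ be a $4^+$-face. It gives $1$ to each incident $5$-vertex whose other four faces are $3$-faces, and $\frac12$ to every other incident $5$-vertex. If $d(f)\ge5$, it gives $2$ to each incident small vertex. If $d(f)=4$, its small vertices share its remaining charge equally.
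\item[R2.] Let $y$ be a small neighbor of a $7^+$-vertex $x$ in $H$. If $d(y)=3$, and $y$ receives $a$ and $b$ from the two faces at $xy$, then $x$ gives $\max\{0,1-\frac{a+b}2\}$ to $y$. If $d(y)=4$ and $xy$ has two flanks, then $x$ gives $\frac12$ to $y$.
\item[R3.] If $xy$ is tight and $d(y)=4$, then each flank of $xy$ gives $\frac14$ to $y$.
\item[R4.] A $7^+$-vertex $x$ gives $\frac12$ to an adjacent hub $p$ if $x$ is rich and $p$ is weak, and $\frac14$ otherwise.
\item[R5.] If $xy$ is tight, $d(y)=3$, and $p$ is a hub adjacent to $x$, then the common flank of $xy$ and $xp$ gives $\frac14$ to $x$.
\end{description}

We show that the final charge of every face and every vertex is nonnegative, except possibly for hubs that are not chordless.

\medskip\noindent\textbf{Case F:} a face $f$.

A $3$-face keeps its charge $0$. The neighbors of a small vertex are $6^+$-vertices. So if $d(f)\ge6$, then $f$ gives at most $d(f)\le2d(f)-6$. By Lemma \ref{path}, three consecutive $5$-vertices on $f$ receive at most $2$ in total, and the middle one receives $\frac12$. It follows that a $5$-face gives at most $4$, and that a $4$-face gives at most $2$ to its $5$-vertices. A $4$-face with a small vertex has at most one other $5^-$-vertex, so each of its small vertices receives $1$, $\frac32$ or $2$.

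Thus R2 pays only light neighbors. A full neighbor receives $1$. A $3$-neighbor with one flank receives $\frac12$, $\frac14$ or $0$, and it receives $0$ unless the other face at its edge is a $4$-face.

\medskip\noindent\textbf{Case V1:} a small vertex $y$.

Split what $y$ receives from each face equally between the two edges of that corner. If $d(y)=3$, then by R2 each edge brings at least $1$. If $d(y)=4$, then each edge brings at least $\frac12$, by R1, R2 or R3. So $y$ receives at least $6-d(y)$.

\medskip\noindent\textbf{Case V2:} a low vertex.

By Lemma \ref{tight}(a), only $8$-vertices with no $2$-neighbor pay by R3 or R5. So low vertices pay nothing. A $5$-vertex that is not a hub receives at least $1$ by R1. By Corollary \ref{rich}, a chordless hub with $\ell\ge2$ low neighbors receives at least $\frac{5-\ell}4+\frac{\ell-1}4=1$. A hub with $\ell\le1$ receives at least $4\cdot\frac14=1$.

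\medskip\noindent\textbf{Case V3:} a vertex $x$ with $d_H(x)=7$.

Its initial charge is $1$. If $x$ has no light neighbor, it pays $\frac14$ to each of at most four hubs, by Lemma \ref{hubs}. Otherwise we apply Lemma \ref{seven}. With two light neighbors, $x$ pays $\frac12+\frac12$. With one light neighbor that is not full, it pays at most $\frac12+2\cdot\frac14$. If it has a full neighbor $y$, then $xy$ is tight. In this case $x$ pays $1$ to $y$, and by Lemma \ref{tight}(c) its payments to hubs are refunded by R5.

\medskip\noindent\textbf{Case V4:} a vertex $w$ with $d_H(w)=8$ that pays by R5.

Its initial charge is $2$. Let $x,y,p$ be as in R5. The faces at $wx$ are $wxy$ and $wxp$. So by Lemma \ref{tight}(a), $y$ is the only light neighbor of $w$. By Lemma \ref{tight}(a) and (b), a vertex with a light $3$-neighbor does not pay by R3.

The vertex $w$ pays by R5 only once. Otherwise $x'y$ would also be tight, where $x'$ is the third neighbor of $y$. As $x'$ is a flank of $xy$, it is an $8$-vertex, so it would have a second full neighbor $z$. By Lemma \ref{tight}(a), $x$ would be a common flank of $x'y$ and $x'z$, contrary to Lemma \ref{eight}(c).

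Let the neighbors of $w$ be $y,x,p,v_1,v_2,v_3,v_4,y'$ in order. The vertex $y'$ is not a hub, and neither is $v_1$, by Lemma \ref{tight}(c). If $y$ is a full neighbor of $w$, then $w$ is not rich, and it pays at most $1+\frac14+3\cdot\frac14=2$.

Otherwise $w$ pays at most $\frac12+\frac14+\frac12$ to $y,x,p$. It pays at most $1$ to $v_2,v_3,v_4$, and at most $\frac34$ to them unless $v_4$ is a weak hub. So we are done unless $y$ receives $\frac12$ and $v_4$ is a weak hub. In that case $wyx'y'$ is a $4$-face that gives $1$ to $y'$. As $y'$ is adjacent to $v_4$, it is not small. So it is a $5$-vertex on no other $4^+$-face. Since $w$ and $x'$ are not low, Lemma \ref{hubs} shows that $v_4$ is not weak, a contradiction.

\medskip\noindent\textbf{Case V5:} a vertex $x$ with $d_H(x)=8$ that does not pay by R5.

Its initial charge is $2$. As noted above, $x$ does not pay by R3 if it has a light $3$-neighbor.

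\smallskip\noindent\textbf{Subcase V5.1:} $x$ has a full neighbor $y$.

By Lemmas \ref{two} and \ref{eight}, $x$ has at most one other light neighbor $z$. Consider the five consecutive neighbors of $x$ other than $y$ and the flanks of $xy$. If there is no $z$, at most four of them are hubs, and $x$ pays at most $2$. If $z$ exists, then no vertex next to it around $x$ is a hub, so there are at most two hubs. If $z$ is not full, $x$ pays at most $1+\frac12+2\cdot\frac14=2$. If $z$ is full, $x$ pays $2$ to $y$ and $z$, and its payments to hubs are refunded by R5.

\smallskip\noindent\textbf{Subcase V5.2:} $x$ has no full neighbor.

Call a neighbor \emph{paid} if it receives a positive amount from $x$ by R2 or R4. Each paid neighbor receives at most $\frac12$ by these rules. Two consecutive paid neighbors either form a couple, or are hubs that receive $\frac14$ each.

Suppose that $x$ has a couple. It is unique, by Lemmas \ref{two} and \ref{eight}, and it receives at most $1$. The four neighbors outside the couple and its flanks contain at most two runs of consecutive paid vertices. Each run receives at most $\frac12$. So $x$ pays at most $2$.

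Suppose that $x$ has no couple. We assign its payments to its eight corners, with at most $\frac14$ to each. Split each payment by R2 or R4 equally between the two corners at its edge. Now consider a payment by R3 to a $4$-vertex $z$, where $xzs$ is a face and $d(s)=6$. If $z$ is not a light neighbor of $x$, assign the payment to the corner in $xzs$. Otherwise assign it to the other corner at $xs$. By Lemma \ref{tight}, $x$ has no light neighbor other than $z$, and $s$ is adjacent to no hub and to no other small vertex. So the chosen corner carries nothing else. Again $x$ pays at most $2$.

\medskip
The total charge is negative, so some hub is not chordless. This hub and a chord form a triangle with a big vertex on each side. Among all triangles of $H$ with a big vertex in their interior, choose $T$ with the fewest interior vertices. Then every hub inside $T$ is chordless. So all vertices and faces inside $T$ have nonnegative final charge.

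Let $e\ge1$ be the number of edges joining $T$ to its interior. In the subgraph on and inside $T$, the vertices of $T$ have degree sum $6+e$. Euler's formula for this subgraph shows that the initial charges of the vertices and faces inside $T$ sum to $-12-(6+e-18)=-e$.

Charge enters the interior only along these $e$ edges. Each carries at most $1$, with equality only if its inner end is small and it has two flanks. Hence every interior neighbor $y$ of a vertex $x$ of $T$ is small, and $xy$ has two flanks. These flanks are big neighbors of $x$, so they lie on $T$. Thus $y$ is adjacent to all three vertices of $T$, and the three faces at $y$ are triangles that fill the interior of $T$. Then $T$ has no big vertex inside it. This contradiction proves Theorem \ref{main}. \qed

\section{Conclusion}

Conjecture B now remains open only for $4\le\Delta\le7$. Theorem \ref{main} does not settle the cases $\Delta\in\{8,9\}$ of the conjecture of Yang and Wu \cite{YW} for $K_5$-minor-free graphs. In that class one must also treat pairs of $3$-vertices with the same neighborhood that cannot both be drawn in the plane. It would be interesting to know whether probes and valves can handle these pairs.

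\begin{thebibliography}{99}
\bibitem{Be} M. Behzad, \emph{Graphs and their chromatic numbers}, Ph.D. thesis, Michigan State University, 1965.
\bibitem{Bo} O. V. Borodin, On the total coloring of planar graphs, \emph{J. Reine Angew. Math.} 394 (1989), 180--185.
\bibitem{BKW1} O. V. Borodin, A. V. Kostochka and D. R. Woodall, List edge and list total colourings of multigraphs, \emph{J. Combin. Theory Ser. B} 71 (1997), 184--204.
\bibitem{BKW2} O. V. Borodin, A. V. Kostochka and D. R. Woodall, Total colorings of planar graphs with large maximum degree, \emph{J. Graph Theory} 26 (1997), 53--59.
\bibitem{CWWG} J. Chang, J.-L. Wu, H.-J. Wang and Z.-H. Guo, Total colorings of $F_5$-free planar graphs with maximum degree 8, \emph{Electron. J. Combin.} 21(1) (2014), \#P1.56.
\bibitem{DG} Z. Deniz and H. Guler, A sufficient condition for planar graphs with maximum degree eight to be totally 9-colorable, arXiv:2509.04044.
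\bibitem{D} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.
\bibitem{DSW} D. Du, L. Shen and Y. Wang, Planar graphs with maximum degree 8 and without adjacent triangles are 9-totally-colorable, \emph{Discrete Appl. Math.} 157 (2009), 2778--2784.
\bibitem{KSS} \L. Kowalik, J.-S. Sereni and R. \v{S}krekovski, Total-coloring of plane graphs with maximum degree nine, \emph{SIAM J. Discrete Math.} 22 (2008), 1462--1479.
\bibitem{RZ} N. Roussel and X. Zhu, Total coloring of planar graphs of maximum degree eight, \emph{Inform. Process. Lett.} 110 (2010), 321--324.
\bibitem{SZ} D. P. Sanders and Y. Zhao, On total 9-coloring planar graphs of maximum degree seven, \emph{J. Graph Theory} 31 (1999), 67--73.
\bibitem{SW} L. Shen and Y. Wang, Total colorings of planar graphs with maximum degree at least 8, \emph{Sci. China Ser. A} 52 (2009), 1733--1742.
\bibitem{V} V. G. Vizing, Some unsolved problems in graph theory, \emph{Uspekhi Mat. Nauk} 23 (1968), 117--134.
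\bibitem{W} W. Wang, Total chromatic number of planar graphs with maximum degree ten, \emph{J. Graph Theory} 54 (2007), 91--102.
\bibitem{We} E. W. Weisstein, Total Coloring Conjecture, \emph{MathWorld}, 2026.
\bibitem{YW} F. Yang and J. Wu, The total coloring of $K_5$-minor-free graphs, arXiv:2112.13334.
\end{thebibliography}

\end{document}
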